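\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{L vector spaces and L fields without oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained ZFC proof of the theorems of Peng and Wu on L vector spaces and L fields with squares that are neither normal nor weakly paracompact. One construction yields both examples, and no oscillation theory is used.
\end{abstract}

\maketitle

\section{Introduction}

A regular space is an \emph{L space} if it is hereditarily Lindel\"of and non-separable. Moore \cite{moore06} proved in ZFC that such spaces exist, and Peng and Wu \cite{pw18} found one that is a topological group with non-Lindel\"of square. For richer algebraic structures, Shakhmatov had asked the following.

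\begin{question}[\cite{shak}]
Can the square of a Lindel\"of topological vector space, or of a Lindel\"of topological field, fail to be normal?
\end{question}

Peng and Wu settled this with the two main theorems of \cite{pw24}. Here a space is \emph{weakly paracompact} if each of its open covers is refined by a point finite open cover.

\begin{thm}[\cite{pw24}]\label{thm1}
Some topological vector space over $\mathbb{R}$ is an L space and has a square that is neither normal nor weakly paracompact.
\end{thm}

\begin{thm}[\cite{pw24}]\label{thm2}
Some topological field of characteristic $0$ is an L space and has a square that is neither normal nor weakly paracompact.
\end{thm}

Their proofs, the only earlier ones known to us, use a separate construction for each theorem. Both depend on Moore's analysis of oscillation on the lower trace \cite{moore06}, on two further theorems about oscillation \cite[Theorems 7 and 9]{pw18}, and on Kronecker's Theorem. We prove the following common strengthening from textbook facts alone.

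\begin{thm}\label{main}
There are a complex subalgebra $V$ of $\CC^{\omega_1}$ and a subring $F$ of $V$ such that, in the product topology,
\begin{enumerate}
\item $F$ is a topological field of characteristic $0$;
\item whenever $F\subset X\subset V$, the space $X$ is an L space and $X^2$ is neither normal nor weakly paracompact.
\end{enumerate}
\end{thm}

Theorem \ref{thm1} is the case $X=V$ and Theorem \ref{thm2} is the case $X=F$.

The main simplification is combinatorial. We let the ladders used in a walk down to $\alpha$ depend on a real attached to $\alpha$. One step of the walk can then be prescribed, and the resulting Proposition \ref{colour} replaces all three oscillation theorems. Next, Liouville's theorem on a complex torus handles linear and rational expressions together. Finally, once a closed discrete set is found in $X^2$, the two statements about $X^2$ follow by general topology, with no further use of walks.

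Several ideas come from earlier work. Minimal walks are due to Todorcevic \cite{st87}. The finite sets that we add to the ladders are modelled on those in his square-bracket operation defined from reals \cite[Chapter 5]{st07}. Other walks depending on a parameter have been used at larger cardinals; see, e.g., \cite{rinot}. From Moore \cite{moore06} we take the stationary enumeration of locally constant functions on the Cantor set, and the use of finitely many walks and compactness to absorb an uncontrolled common lower part. The form of Proposition \ref{colour} is suggested by \cite[Theorem 7]{pw18}. We also follow Peng and Wu \cite{pw18,pw24} in composing a colouring with translates of a singular function, in making the values algebraically independent, in forming a closed discrete set from pairs of generators, and in the way this set is split to refute normality.

Section 2 fixes notation and proves the analytic lemma. Section 3 contains the combinatorics. In Section 4 we define $F$ and $V$ and prove Theorem \ref{main}.

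\section{Preliminary}

For $a\in[\omega_1]^k$, we list the elements of $a$ as $a(0)<\dots<a(k-1)$. Limit ordinals are non-zero. We use the $\Delta$-system lemma, the pressing down lemma, Ulam's partition of $\omega_1$ into $\omega_1$ stationary sets, and the fact that products of separable spaces are ccc (see \cite[Chapter II]{kunen}).

\begin{defn}
A point is a \emph{condensation point} of $\langle y_\xi:\xi\in S\rangle$ if each of its neighbourhoods contains $y_\xi$ for uncountably many $\xi\in S$.
\end{defn}

\begin{fact}\label{cond}
In a second countable space, $y_\zeta$ is a condensation point of $\langle y_\xi:\xi\in S\rangle$ for all but countably many $\zeta\in S$.
\end{fact}

Fix a countable base for $\CC$ that consists of non-empty sets and has $\CC$ as a member. A \emph{basic} subset of $\CC^{\omega_1}$ restricts finitely many coordinates to members of this base. A basic subset of $(\CC^{\omega_1})^2$ is a product of two such sets. There are $\omega_1$ basic sets.

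\begin{defn}
Let $K=\mathbb{Q}(\sqrt{-1})$, let $\TT=\CC/\ZZ[\sqrt{-1}]$, and let $D$ be the image of $K$ in $\TT$. Let $g=\exp\circ\,\wp$, where $\wp$ is the Weierstrass function of $\TT$.
\end{defn}

Thus $D$ is a countable dense subgroup of the compact group $\TT$. All we need about $\wp$ is that it is holomorphic on $\TT\setminus\{0\}$ and has a pole at $0$ \cite[Chapter 7]{ahlfors}. It follows that $g$ is holomorphic on $\TT\setminus\{0\}$, has countable fibres, and has an essential singularity at $0$.

\begin{lem}\label{analytic}
Let $\sigma_0,\dots,\sigma_{l-1}\in\TT$ be distinct, and put $h(t)=\langle g(t+\sigma_j):j<l\rangle$ for $t\in\Omega=\TT\setminus\{-\sigma_j:j<l\}$. Let $P,Q\in\CC[z_0,\dots,z_{l-1}]$ and let $U\subset\CC$ be open. If
$$W=\{z\in\CC^l: Q(z)\neq0\text{ and }P(z)/Q(z)\in U\}$$
is non-empty, then $h(t)\in W$ for some $t\in\Omega$.
\end{lem}

\begin{proof}
We first show that no non-zero polynomial vanishes on $h[\Omega]$. Otherwise take one involving as few variables as possible. Write it as $\sum_{m\leq n}A_mz_j^m$, where $n\geq1$, $A_n\neq0$ and no $A_m$ involves $z_j$. Each $A_m\circ h$ extends holomorphically to $-\sigma_j$, and $A_n\circ h\not\equiv0$ by minimality. As $\Omega$ is connected, the quotients $\psi_m=(A_m\circ h)/(A_n\circ h)$ are meromorphic at $-\sigma_j$. The usual bound for the roots of a monic polynomial gives
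$$|g(t+\sigma_j)|\leq 1+\sum_{m<n}|\psi_m(t)|$$
in a punctured neighbourhood of $-\sigma_j$. Then $g$ has at worst a pole at $0$, which is false.

Now suppose that $z^*\in W$ and $h[\Omega]\cap W=\emptyset$. Put $s=P(z^*)/Q(z^*)$ and $P^*=P-sQ$. Choose $\epsilon>0$ so that $U$ contains the open disc of radius $\epsilon$ about $s$. Then $|P^*\circ h|\geq\epsilon|Q\circ h|$ on $\Omega$, and $Q\circ h\not\equiv0$ by the first paragraph. So $(Q\circ h)/(P^*\circ h)$ is a bounded meromorphic function on $\Omega$. Its singularities in $\TT$ are removable, so by Liouville's theorem it is a constant $\kappa$. By the first paragraph, $Q=\kappa P^*$. This gives $Q(z^*)=0$, a contradiction.
\end{proof}

\section{Combinatorial properties of walks with a real parameter}

Fix the following objects for $\gamma<\omega_1$.
\begin{itemize}
\item Pairwise distinct $r_\gamma\in2^\omega$, and injections $e_\gamma:\gamma\to\omega$.
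\item Sets $C_\gamma\subset\gamma$ such that $C_{\gamma+1}=\{\gamma\}$ and, for limit $\gamma$, $C_\gamma$ is cofinal in $\gamma$ of order type $\omega$.
\item Pairs $(R_\gamma,f_\gamma)$, where $R_\gamma$ is a finite subset of $\{r_\alpha:\alpha<\omega_1\}$ and $f_\gamma:2^\omega\times2^\omega\to D$ is locally constant, such that every pair of this kind occurs for stationarily many $\gamma$.
\end{itemize}
The last choice is possible because there are only $\omega_1$ such pairs.

\begin{defn}
For $y\in2^\omega$, let
$$C^y_\gamma=C_\gamma\cup\{\xi<\gamma: y\up e_\gamma(\xi)=r\up e_\gamma(\xi)\text{ for some }r\in R_\gamma\}.$$
For $\alpha\leq\beta<\omega_1$, the \emph{$y$-walk} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\dots>\beta_n=\alpha$ given by $\beta_{s+1}=\min(C^y_{\beta_s}\setminus\alpha)$. Its \emph{weight} is
$$w^y(\alpha,\beta)=\sum_{s<n}f_{\beta_{s+1}}(y,r_{\beta_s})\in D.$$
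Finally, $c(\alpha,\beta)=w^{r_\alpha}(\alpha,\beta)$.
\end{defn}

The sets $C^y_\gamma$ behave in one of two ways.
\begin{enumerate}[(A)]
\item If $y\in R_\gamma$, then $C^y_\gamma=\gamma$. Moreover, any given $\xi<\gamma$ belongs to $C^z_\gamma$ for all $z$ near $y$.
\item If $y\notin R_\gamma$, then $C^y_\gamma\cap\delta$ is finite for every $\delta<\gamma$. Moreover, $C^z_\gamma=C^y_\gamma$ for all $z$ near $y$.
\end{enumerate}
For (B), take $m$ with $y\up m\neq r\up m$ for all $r\in R_\gamma$. If $z\up m=y\up m$, then only the finitely many $\xi$ with $e_\gamma(\xi)<m$ can lie in $C^z_\gamma\setminus C_\gamma$, and $y\up m$ decides which of them do.

\begin{lem}\label{walk}
Let $y\in2^\omega$ and $\delta\leq\beta<\omega_1$, with $\delta$ a limit ordinal.
\begin{enumerate}
\item $w^z(\delta,\beta)=w^y(\delta,\beta)$ for all $z$ near $y$.
\item If $y\notin\bigcup_{\gamma\leq\beta}R_\gamma$, there are $\lambda<\delta$ and a neighbourhood $N$ of $y$ such that
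$$w^z(\alpha,\beta)=w^z(\delta,\beta)+w^z(\alpha,\delta)\quad\text{for all }z\in N\text{ and }\alpha\in(\lambda,\delta).$$
\item If $y\in R_\delta$, there are $\lambda<\delta$, $\gamma\in[\delta,\beta]$ and $u\in D$ such that
$$w^y(\alpha,\beta)=u+f_\alpha(y,r_\gamma)\quad\text{for all }\alpha\in(\lambda,\delta).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta_0>\dots>\beta_n$ be the $y$-walk from $\beta$ to $\delta$.

(1) By (A) or (B), $\min(C^z_{\beta_s}\setminus\delta)=\beta_{s+1}$ for each $s<n$ and all $z$ near $y$. For such $z$ the $z$-walk equals the $y$-walk, and the functions $f_{\beta_{s+1}}$ are locally constant.

(2) By (B), some $\lambda<\delta$ bounds $C^y_{\beta_s}\cap\delta$ for all $s<n$, and $C^z_{\beta_s}=C^y_{\beta_s}$ for all $s<n$ and all $z$ in some neighbourhood $N$ of $y$. If $z\in N$ and $\alpha\in(\lambda,\delta)$, then the $z$-walk from $\beta$ to $\alpha$ begins with $\beta_0,\dots,\beta_n$ and continues as the $z$-walk from $\delta$ to $\alpha$.

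(3) Let $m\leq n$ be least with $y\in R_{\beta_m}$, and put $\gamma=\beta_m$. By (B), some $\lambda<\delta$ bounds $C^y_{\beta_s}\cap\delta$ for all $s<m$. If $\alpha\in(\lambda,\delta)$, then the $y$-walk from $\beta$ to $\alpha$ begins with $\beta_0,\dots,\beta_m$. By (A), its next term is $\alpha$. Take $u=\sum_{s<m}f_{\beta_{s+1}}(y,r_{\beta_s})$.
\end{proof}

The next proposition is the only property of $c$ that we need.

\begin{prop}\label{colour}
Let $0<k,l<\omega$. For $\xi<\omega_1$, let $a_\xi\in[\omega_1\setminus\xi]^k$ and let $b_\xi$ be a function from $l$ to $\omega_1\setminus\xi$. Then there are an uncountable $S\subset\omega_1$ and $\langle u_{ij}\in D:i<k,j<l\rangle$ with the following property. For every uncountable $S'\subset S$ and every non-empty open $O\subset\TT^k$, there are $\xi<\omega_1$, $\eta\in S'$ and $t\in O$ such that $a_\xi\subset\eta$ and
$$c(a_\xi(i),b_\eta(j))=u_{ij}+t_i\quad\text{for all }i<k,\ j<l.$$
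\end{prop}

\begin{proof}
Throughout, $i$ ranges over $k$ and $j$ over $l$. Write $\bar r_\xi=\langle r_{a_\xi(i)}:i<k\rangle$. By Fact \ref{cond}, some term $x=\langle x_i:i<k\rangle$ of the sequence $\langle\bar r_\xi:\xi<\omega_1\rangle$ is a condensation point of it. Note that the $x_i$ are distinct.

For stationarily many limit $\eta$ we have $R_\eta=\{x_i:i<k\}$. For these $\eta$, apply Lemma \ref{walk}(3) to each $x_i$ and each pair $\eta\leq b_\eta(j)$. By pressing down and the countability of $D$, there are a stationary set $S$, an ordinal $\lambda<\omega_1$, elements $u_{ij}\in D$ and ordinals $\gamma_{ij}(\eta)\geq\eta$ such that
\begin{equation}\label{jump}
w^{x_i}(\delta,b_\eta(j))=u_{ij}+f_\delta(x_i,r_{\gamma_{ij}(\eta)})\quad\text{whenever }\eta\in S\text{ and }\lambda<\delta<\eta.
\end{equation}

Let $S'$ and $O$ be given. Since $\TT^k$ is compact and $D^k$ is dense, there is a finite $\Sigma\subset D^k$ with $\TT^k=\bigcup_{d\in\Sigma}(O-d)$.\medskip

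We first realize every $d\in\Sigma$ in the last term of \eqref{jump}. Put $q_\eta=\langle r_{\gamma_{ij}(\eta)}:i<k,j<l\rangle$. Using Fact \ref{cond} and $\gamma_{ij}(\eta)\geq\eta$, choose $\zeta_d\in S'$ for $d\in\Sigma$ so that each $q_{\zeta_d}$ is a condensation point of $\langle q_\eta:\eta\in S'\rangle$ and the sets $\{\gamma_{ij}(\zeta_d):i<k,j<l\}$ are pairwise disjoint. The point $(x_i,r_{\gamma_{ij}(\zeta_d)})$ then determines $i$ and $d$. So there is a locally constant $f:2^\omega\times2^\omega\to D$ with
$$f(x_i,r_{\gamma_{ij}(\zeta_d)})=d_i\quad\text{for all }i,j\text{ and }d\in\Sigma.$$

There are countably many clopen subsets of $(2^\omega)^k$, so club many limit ordinals $\delta$ satisfy the following.
\begin{itemize}
\item[$(*)$] If a clopen set $N$ contains $\bar r_\xi$ for uncountably many $\xi$, then for every $\mu<\delta$ there is $\xi$ with $\bar r_\xi\in N$ and $a_\xi\subset(\mu,\delta)$.
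\end{itemize}
Fix such a $\delta>\lambda$ with $f_\delta=f$. For $d\in\Sigma$, choose $\eta_d\in S'$ above $\delta$ with $q_{\eta_d}$ so close to $q_{\zeta_d}$ that $f(x_i,r_{\gamma_{ij}(\eta_d)})=d_i$ for all $i,j$. By \eqref{jump} and Lemma \ref{walk}(1), $x$ has an open neighbourhood $N_0$ such that
\begin{equation}\label{upper}
w^{z_i}(\delta,b_{\eta_d}(j))=u_{ij}+d_i\quad\text{for all }z\in N_0,\ d\in\Sigma\text{ and all }i,j.
\end{equation}

We now continue these walks below $\delta$. Let $\beta$ be the largest of the ordinals $b_{\eta_d}(j)$. The set $N_0$ contains $\bar r_\xi$ for uncountably many $\xi$, and only countably many $\bar r_\xi$ have a coordinate in the countable set $\bigcup_{\gamma\leq\beta}R_\gamma$. So by Fact \ref{cond}, the sequence $\langle\bar r_\xi:\xi<\omega_1\rangle$ has a condensation point $y\in N_0$ with no coordinate in that set. Apply Lemma \ref{walk}(2) to each $y_i$ and each pair $\delta\leq b_{\eta_d}(j)$. Together with \eqref{upper}, this gives $\mu<\delta$ and a clopen neighbourhood $N\subset N_0$ of $y$ such that
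$$w^{z_i}(\alpha,b_{\eta_d}(j))=u_{ij}+d_i+w^{z_i}(\alpha,\delta)$$
for all $z\in N$, $\alpha\in(\mu,\delta)$, $d\in\Sigma$ and all $i,j$. By $(*)$, take $\xi$ with $\bar r_\xi\in N$ and $a_\xi\subset(\mu,\delta)$. Then
$$c(a_\xi(i),b_{\eta_d}(j))=u_{ij}+d_i+c(a_\xi(i),\delta)\quad\text{for all }d\in\Sigma\text{ and all }i,j.$$
By the choice of $\Sigma$, there is $d\in\Sigma$ for which $t=\langle d_i+c(a_\xi(i),\delta):i<k\rangle$ lies in $O$. Now $\xi$, $\eta_d$ and $t$ are as required.
\end{proof}

\noindent\textbf{Remark.} The case $k=l=1$ shows that $\{c(\alpha,\beta):\alpha\in A,\ \beta\in B,\ \alpha<\beta\}$ is dense in $\TT$ for all uncountable $A,B\subset\omega_1$. So the argument also reproves Moore's relation $\omega_1\not\to[\omega_1;\omega_1]^2_\omega$.

\section{Topological vector space and topological field}

Fix disjoint closed discs $B_0,B_1\subset\TT$ of positive radius. By recursion on $p=(\beta,\nu)\in\omega_1\times2$, in the lexicographic order, we choose $\rho_p\in B_\nu\setminus D$ and $\theta_p\in(0,1)$, and form the countable set
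$$E_p=\ZZ+\bigl(g[\rho_p+D]\cup\{\theta_p\}\bigr).$$
At stage $p$, let $K_p$ be the countable field of complex numbers algebraic over $K(\bigcup_{q<p}E_q)$. Take $\rho_p$ outside the countable set $g^{-1}[K_p]+D$. Then take $\theta_p$ outside $K_p\cup(\ZZ+g[\rho_p+D])$. These choices ensure that $E_p\cap K_p=\emptyset$. In particular, the $\rho_p$ lie in distinct cosets of $D$.

For $\alpha<\omega_1$, let $n_\alpha<\omega$ be its finite part, so that $\alpha=\lambda+n_\alpha$ with $\lambda$ zero or a limit.

\begin{defn}
\begin{enumerate}
\item For $p=(\beta,\nu)\in\omega_1\times2$, define $v_p\in\CC^{\omega_1}$ by
$$v_p(\alpha)=\begin{cases}
n_\alpha+g(c(\alpha,\beta)+\rho_p)&\text{if }\alpha<\beta,\\
e_{\alpha+\omega}(\beta)+\theta_p&\text{if }\alpha\geq\beta.
\end{cases}$$
\item $V$ is the set of all coordinatewise quotients $P(\bar v)/Q(\bar v)$, where $\bar v$ is a finite tuple of $v_p$'s with distinct indices, $P$ is a polynomial over $\CC$, and $Q$ is a non-zero polynomial over $K$.
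\item $F$ is the set of these quotients with $P$ also over $K$.
\end{enumerate}
\end{defn}

Since $v_p(\alpha)\in E_p$, the family $\langle v_p(\alpha):p\in\omega_1\times2\rangle$ is algebraically independent over $K$ for each $\alpha$. So the denominators vanish at no coordinate. Hence $V$ is a well-defined complex subalgebra of $\CC^{\omega_1}$, and $F$ is a field containing the constant functions with values in $K$. All operations of $F$, inversion included, are computed coordinatewise and are therefore continuous. This proves Theorem \ref{main}(1).

The choice of $\theta_p$ and the equality $(\alpha+1)+\omega=\alpha+\omega$ give two more properties.
\begin{enumerate}[(I)]
\item If $\alpha<\beta$, then $v_{(\beta,0)}(\alpha)\neq v_{(\beta,0)}(\beta)$.
\item If $x\in V$, then $x(\alpha+1)=x(\alpha)$ for all sufficiently large $\alpha<\omega_1$.
\end{enumerate}

\begin{lem}\label{dense}
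$F$ is dense in $\CC^{\omega_1}$.
\end{lem}

\begin{proof}
Let $a\subset\omega_1$ be finite. The closure of $\{x\up a:x\in F\}$ is a subring of $\CC^a$ containing all complex constants. By (I), for distinct $\alpha,\beta\in a$ it contains a function equal to $1$ at $\alpha$ and $0$ at $\beta$. Products of these give the standard basis of $\CC^a$, so the closure is $\CC^a$.
\end{proof}

From now on, fix $X$ with $F\subset X\subset V$.

\begin{thm}\label{L}
$X$ is an L space.
\end{thm}

\begin{proof}
Being a subspace of $\CC^{\omega_1}$, $X$ is regular. By (II), every countable subset of $X$ lies in the closed set $\{x:x(\alpha)=x(\alpha+1)\}$ for some $\alpha$. By (I), this set does not contain $F$. So $X$ is not separable.

Suppose that $V$ is not hereditarily Lindel\"of. Then there are $x_\xi\in V$ and basic sets $N_\xi\ni x_\xi$, for $\xi<\omega_1$, such that $x_\eta\notin N_\xi$ whenever $\xi<\eta$. Add $\xi$ as a dummy coordinate to $N_\xi$, and $v_{(\xi,0)}$ as a dummy argument to the expression for $x_\xi$, unless already present. Apply the $\Delta$-system lemma to the coordinates and to the arguments. After passing to an uncountable subsequence, we have the following for some $k,l>0$.
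\begin{enumerate}[(i)]
\item $N_\xi=N\cap\{x:x(a_\xi(i))\in U_i\text{ for all }i<k\}$, where $a_\xi\in[\omega_1\setminus\xi]^k$ and the open sets $N$ and $U_i$ do not depend on $\xi$.
\item $x_\xi=(P_\xi/Q)(\bar v,v_{p_\xi(0)},\dots,v_{p_\xi(l-1)})$, where $Q$ and the root $\bar v$ do not depend on $\xi$, and all $P_\xi$ lie in one finite-dimensional space $\Pi$ of complex polynomials. The indices $p_\xi(j)$ are distinct, and the first coordinate $b_\xi(j)$ of $p_\xi(j)$ is at least $\xi$.
\item For $i<k$, the values $\bar s_i=\bar v(a_\xi(i))$ and $m_i=n_{a_\xi(i)}$ do not depend on $\xi$.
\end{enumerate}
For (iii) we used that each $v_p$ has countable range.

Apply Proposition \ref{colour} to the $a_\xi$ and $b_\xi$ to obtain $S$ and $u_{ij}$. For $i<k$, let
$$H_i(P,\tau,t)=\frac{P}{Q}\bigl(\bar s_i,\langle m_i+g(t+u_{ij}+\tau_j):j<l\rangle\bigr).$$
This is a continuous function on the open set of those $(P,\tau,t)\in\Pi\times\TT^l\times\TT$ at which the arguments of $g$ and the denominator are non-zero. Write $\bar\rho_\eta=\langle\rho_{p_\eta(j)}:j<l\rangle$. By Fact \ref{cond}, fix $\zeta\in S$ such that $(P_\zeta,\bar\rho_\zeta)$ is a condensation point of $\langle(P_\eta,\bar\rho_\eta):\eta\in S\rangle$.

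Let $i<k$. The points $u_{ij}+\rho_{p_\zeta(j)}$, $j<l$, are distinct, since they lie in distinct cosets of $D$. At the point given by $z_j=v_{p_\zeta(j)}(a_\zeta(i))-m_i$, the quotient
$$\frac{P_\zeta}{Q}(\bar s_i,m_i+z_0,\dots,m_i+z_{l-1})$$
has non-zero denominator and takes the value $x_\zeta(a_\zeta(i))\in U_i$. So Lemma \ref{analytic} gives $t^*_i\in\TT$ with $H_i(P_\zeta,\bar\rho_\zeta,t^*_i)\in U_i$.

By continuity and the choice of $\zeta$, there are an uncountable $S'\subset S$ and an open neighbourhood $O$ of $\langle t^*_i:i<k\rangle$ such that $H_i(P_\eta,\bar\rho_\eta,t_i)\in U_i$ for all $\eta\in S'$, $t\in O$ and $i<k$. Take $\xi$, $\eta\in S'$ and $t\in O$ as in Proposition \ref{colour}. Then $\xi\leq a_\xi(i)<\eta\leq b_\eta(j)$ for all $i,j$, and
$$x_\eta(a_\xi(i))=H_i(P_\eta,\bar\rho_\eta,t_i)\in U_i\quad\text{for all }i<k.$$
Also $x_\eta\in N_\eta\subset N$. Hence $x_\eta\in N_\xi$, a contradiction. So $V$, and with it $X$, is hereditarily Lindel\"of.
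\end{proof}

We turn to the square. Let $z_\beta=(v_{(\beta,0)},v_{(\beta,1)})$ and $Z=\{z_\beta:\beta<\omega_1\}\subset F^2$. The $z_\beta$ are distinct by algebraic independence.

\begin{prop}\label{discrete}
$X^2$ has a cover by open sets each of which meets $Z$ in a finite set. In particular, $Z$ is closed and discrete in $X^2$.
\end{prop}

\begin{proof}
Let $2\epsilon$ be the distance between $B_0$ and $B_1$ in the usual invariant metric of $\TT$. Let $M$ be the maximum of $|g|$ on the points at distance at least $\epsilon$ from $0$. Put
$$W_\alpha=\{(x,y)\in X^2:|x(\alpha)|<n_\alpha-M\text{ and }|y(\alpha)|<n_\alpha-M\}.$$
Given $(x,y)\in X^2$, by (II) there is a limit $\lambda$ such that $x$ and $y$ are constant on $[\lambda,\lambda+\omega)$. Then $(x,y)\in W_{\lambda+n}$ for large $n$. So the $W_\alpha$ cover $X^2$.

Fix $\alpha$. If $\beta>\alpha$, then for some $\nu<2$ the point $c(\alpha,\beta)+\rho_{(\beta,\nu)}$ is at distance at least $\epsilon$ from $0$. Hence $|v_{(\beta,\nu)}(\alpha)|\geq n_\alpha-M$ and $z_\beta\notin W_\alpha$. If $\beta\leq\alpha$ and $z_\beta\in W_\alpha$, then $e_{\alpha+\omega}(\beta)<n_\alpha$, and this holds for only finitely many $\beta$.
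\end{proof}

The next proof includes Bockstein's argument \cite{bock} that the closure of an open set depends on countably many coordinates.

\begin{cor}\label{normal}
$X^2$ is not normal.
\end{cor}

\begin{proof}
List in type $\omega_1$, with repetitions allowed, the basic sets that have uncountable intersection with $Z$. At each stage pick two unused points of $Z$ in the listed set, and put one in $Z_0$ and the other in $Z_1$. Then $Z_0$ and $Z_1$ are disjoint, uncountable and closed in $X^2$, and every listed set meets $Z_0$.

Suppose that $X^2$ is normal. It is dense in $(\CC^{\omega_1})^2$ by Lemma \ref{dense}, so there is an open $U\subset(\CC^{\omega_1})^2$ with $Z_0\subset U$ and $\overline U\cap Z_1=\emptyset$. A maximal disjoint family of basic subsets of $U$ is countable by the ccc, and its union is dense in $U$. So membership in $\overline U$ depends only on the coordinates below some $\delta<\omega_1$. The complement of $\overline U$ is therefore a countable union of basic sets. One of them contains uncountably many points of $Z_1$. It misses $Z_0$, a contradiction.
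\end{proof}

\begin{cor}\label{meta}
$X^2$ is not weakly paracompact.
\end{cor}

\begin{proof}
Any cover refining the one in Proposition \ref{discrete} is uncountable. So it suffices to show that no family $\langle N_\xi:\xi<\omega_1\rangle$ of non-empty open subsets of $X^2$ is point finite. Suppose that one is. Shrinking its members and passing to a subfamily, we may assume that
$$N_\xi=\{(x,y)\in X^2:x(a_\xi(i))\in U_i\text{ and }y(a_\xi(i))\in U'_i\text{ for all }i<k\},$$
where $a_\xi\in[\omega_1]^k$, and $k$ and the non-empty open sets $U_i,U'_i$ do not depend on $\xi$.

By Lagrange interpolation, there are $P,Q\in K[z]$ with $P(i)\in U_i$ and $Q(i)\in U'_i$ for $i=0,\dots,k-1$. The map $\varphi(x)=(P(x),Q(x))$ from $F$ to $X^2$ is continuous. For $x\in F$, let $I(x)$ be the finite set $\{\xi:\varphi(x)\in N_\xi\}$. Given $\xi$, Lemma \ref{dense} provides $x\in F$ with each $x(a_\xi(i))$ so close to $i$ that $\xi\in I(x)$. Thus $\bigcup_{x\in F}I(x)=\omega_1$.

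On the other hand, $I(x')\supset I(x)$ for all $x'$ near $x$. So for each $n<\omega$, the map $I$ is locally constant on $\{x\in F:|I(x)|=n\}$. This subspace is Lindel\"of by Theorem \ref{L}. Hence $I$ takes only countably many values, each of them finite, a contradiction.
\end{proof}

Theorem \ref{L} and Corollaries \ref{normal} and \ref{meta} give Theorem \ref{main}(2). This completes the proof of Theorem \ref{main}, and hence of Theorems \ref{thm1} and \ref{thm2}.

\end{document}
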